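\documentclass[9pt,final]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An Elementary Proof of the Gaussian Multiuser Successive Refinement Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian, Chen and Diggavi determined the distortion-rate region of the Gaussian multiuser successive refinement (MSR) problem with two users and two layers. Their proof rests on the entropy power inequality and on a coding theorem of El Gamal--Cover type. We give a short, self-contained proof of the whole region that assumes neither. For the converse, the one entropy-power estimate that is needed follows from the chain rule once the source is split into exchangeable pieces, and the distortion bound is read off from the value of a quadratic polynomial at $-1$. For achievability, four spherical codewords are chosen one after another so as to copy a configuration of five unit vectors, and the distortion formula is a ratio of Gram determinants. One construction serves both the degenerate and the non-degenerate part of the region.
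\end{abstract}

\section{Introduction}
\label{sec:intro}

A server that broadcasts to users with unequal connections may also wish to let each of them improve its reconstruction over time. Pradhan and Ramchandran \cite{PR} modeled this as the multiuser successive refinement (MSR) problem. With two users and two layers there are four descriptions. The weak user receives description 1 and later description 3. The strong user receives descriptions 1 and 2 and later the other two. When descriptions 1 and 4 are empty, what remains is the multiple description (MD) problem, solved for the Gaussian source by El Gamal and Cover \cite{EGC} and Ozarow \cite{Ozarow}.

Tian, Chen and Diggavi \cite[Theorem 2]{TCD} found the complete Gaussian MSR region under mean squared error (MSE). Their converse introduces Ozarow's noisy copy of the source, invokes the conditional entropy power inequality (EPI) twice, and optimizes the noise variance. Their forward part extends the El Gamal--Cover theorem, which requires finding a jointly typical pair in two independent codebooks. It carries this over from finite alphabets by known approximation techniques, evaluates it for Gaussian test channels, and adds a continuity argument for a degenerate case.

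For the MD problem, Wang and Viswanath \cite{WV} gave a converse without the EPI, which uses the distortion constraint of the central decoder in its place. That substitution is not directly available in the MSR problem. The EPI is applied there given description 1 and given descriptions 1, 2, 3. In the first case the distortion constraint may be far from tight, and in the second there is no decoder at all. The estimates must therefore come from the rates alone.

In this work we prove the theorem of \cite{TCD} from basic properties of entropy and the formula for the projection of a random unit vector. There are three simplifications.
\begin{enumerate}
\item The EPI is needed only for white Gaussian noise, and we derive this case from the chain rule and two rotations (Lemma \ref{lem:noise}). No Fisher information or heat flow \cite{Stam} and no transport map \cite{Rioul} is involved.
\item The optimal noise variance is never computed. A quadratic polynomial is nonnegative on the positive axis, and its value at $-1$ gives the bound.
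\item Codewords are selected one at a time, directly in $\R^n$. This removes the covering argument for pairs and the discretization of the source. A $3\times3$ determinant replaces the test channel calculation and covers the degenerate case too.
\end{enumerate}

Several ideas are borrowed. The noisy copy of the source is Ozarow's, and the two places where an entropy-power estimate enters are those of \cite{TCD}. The statement of Lemma \ref{lem:noise} is classical. Its proof uses the exchangeable case of Han's inequality \cite{Han} and is related to the information contraction for sums of independent, identically distributed variables due to Kamath and Nair \cite{KN}. With two pieces it reduces to a well-known argument for a symmetric summand, recalled in \cite{CEL}. Spherical source codes are classical \cite{Sakrison}, and the link between successive MD quantization and Gram--Schmidt orthogonalization is due to Chen, Tian, Berger and Hemami \cite{CTBH}.

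Section \ref{sec:problem} sets up the problem and lists the facts we use. Section \ref{sec:achievable} constructs the codes, Section \ref{sec:Gaussian} states and proves the main theorem, and Section \ref{sec:conclusion} has closing remarks.

\section{Problem Definition}
\label{sec:problem}

Let $X\in\R^n$ have independent $\mathcal{N}(0,\sigma_x^2)$ components. Logarithms are natural and $|\cdot|$ is the Euclidean norm. Decoder $i$ receives the descriptions indexed by $A_i$, where
\[
A_1=\{1\},\quad A_2=\{1,2\},\quad A_3=\{1,3\},\quad A_4=\{1,2,3,4\}.
\]

\begin{definition}
An $(n,R_{1\ldots4},d_{1\ldots4})$ code consists of descriptions $W_i=\phi_i(X)$, taking at most $e^{nR_i}$ values, and decoders $\psi_i$ with
\[
\tfrac1n\E\,\big|X-\psi_i\big((W_j)_{j\in A_i}\big)\big|^2\le d_i,\qquad i=1,2,3,4.
\]
\end{definition}

\begin{definition}
A nonnegative tuple $(R_{1\ldots4},d_{1\ldots4})$ is achievable if an $(n,R_{1\ldots4}+\delta,d_{1\ldots4}+\delta)$ code exists for every $\delta>0$ and all large $n$. The set of these tuples is $\mathcal{Q}$.
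\end{definition}

By scaling, we take $\sigma_x^2=1$ everywhere except in the statements of Theorems \ref{thm:main} and 2$'$. We write $W_{12}$ for $(W_1,W_2)$, and so on.

The set $\mathcal{Q}$ is symmetric in the indices 2 and 3, is preserved when a coordinate is increased, and is convex by time sharing. Rate may also be transferred from description 4 to descriptions 2 and 3: split $W_4$ into three indices and append two of them to $W_2$ and $W_3$. The only decoder that reads $W_4$ still receives all of it.

For a random vector $V\in\R^n$, let
\[
N(V|W)=\frac{1}{2\pi e}\exp\Big[\frac2n h(V|W)\Big].
\]
Besides the chain rule, the nonnegativity of mutual information, and the behavior of entropy under linear maps, we use two textbook facts \cite{CT}. If $W$ is a finite-valued function of $X$, then $h(X|W)=h(X)-H(W)$, that is,
\begin{equation}
N(X|W)=e^{-2H(W)/n}.\label{eq:rate}
\end{equation}
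Since the Gaussian law maximizes entropy for a given second moment, every function $\psi$ satisfies
\begin{equation}
N(V|W)\le\tfrac1n\E\,|V-\psi(W)|^2.\label{eq:maxent}
\end{equation}

\section{An Achievable Region}
\label{sec:achievable}

We start from unit vectors $v_0,\dots,v_4$, where $v_0$ stands for the source and $v_j$ for the $j$th codeword. The encoder tries to reproduce their inner products in $\R^n$. Write $\dist(v;v_1,\dots,v_k)$ for the distance from $v$ to the linear span of $v_1,\dots,v_k$.

\begin{theorem}
\label{thm:ach}
Let $v_0,\dots,v_4\in\R^5$ be linearly independent unit vectors, and for $i=1,2,3,4$ put
\[
s_i=\dist(v_i;v_0,\dots,v_{i-1}),\qquad D_i=\dist\big(v_0;(v_j)_{j\in A_i}\big)^2.
\]
Then the rates $-\log s_i$ and the distortions $D_i$ form a tuple in $\mathcal{Q}$.
\end{theorem}

\begin{IEEEproof}
Fix $\rho_j>-\log s_j$. Let codebook $j$ consist of $\lceil e^{n\rho_j}\rceil$ uniform points on the unit sphere of $\R^n$, all points being independent of each other and of $X$. Set $U_0=X/|X|$. For $j=1,2,3,4$ in turn, the encoder sends the index of the first codeword $U_j$ in codebook $j$ that minimizes
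\[
T_j=\max_{0\le i<j}\big|\ip{U_i}{U_j}-\ip{v_i}{v_j}\big|.
\]

We show by induction on $j$ that $T_j\to0$ in probability as $n\to\infty$. By the induction hypothesis, the Gram matrix of $U_0,\dots,U_{j-1}$ tends in probability to that of $v_0,\dots,v_{j-1}$, which is invertible. So with probability tending to one, the span $E$ of $U_0,\dots,U_{j-1}$ has dimension $j$ and contains a unique point $p$ with $\ip{U_i}{p}=\ip{v_i}{v_j}$ for all $i<j$. Its length is a continuous function of the Gram matrix. Hence $|p|$ tends in probability to the length $\ell=(1-s_j^2)^{1/2}$ of the projection of $v_j$ onto the span of $v_0,\dots,v_{j-1}$.

Take any $\delta>0$ small enough that $\kappa=1-(\ell+2\delta)^2>e^{-2\rho_j}$. Condition on $U_0,\dots,U_{j-1}$, which are independent of codebook $j$, and suppose that $\dim E=j$ and $|p|\le\ell+\delta$. For $n\ge j+2$, the projection of a uniform unit vector onto $E$ has density proportional to $(1-|y|^2)^{(n-j-2)/2}$ on the unit ball of $E$. This expression is at most $1$ on that ball, and at least $\kappa^{n/2}$ within distance $\delta$ of $p$. Each codeword therefore projects to within $\delta$ of $p$ with probability at least $\delta^j\kappa^{n/2}$. One such codeword ensures $T_j\le\delta$, so the conditional probability of $T_j>\delta$ is at most
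\[
\exp\big[-\delta^j(\kappa e^{2\rho_j})^{n/2}\big]\longrightarrow0.
\]
This completes the induction. Since $T=\max_jT_j\le2$, we get $\E T\to0$, and we fix a sequence of deterministic codebooks with this property.

Let $\sum_{j\in A_i}\alpha_jv_j$ be the projection of $v_0$ onto the span of $(v_j)_{j\in A_i}$. Decoder $i$ outputs $\sqrt n\sum_{j\in A_i}\alpha_jU_j$. Expanding the square gives
\[
\Big|U_0-\sum_{j\in A_i}\alpha_jU_j\Big|^2\le D_i+CT,
\]
with $C$ independent of $n$. Also $\E|X/\sqrt n-U_0|^2\le\E(|X|^2/n-1)^2=2/n$. By the triangle inequality in $L^2$, the distortion is at most $D_i+o(1)$.
\end{IEEEproof}

\section{The Gaussian Source}
\label{sec:Gaussian}

We first state the region in its two forms, then prove the entropy estimate, and finally give the converse and the forward part.

\subsection{The distortion-rate and rate-distortion regions}

For nonnegative rates and distortions, put
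\begin{gather*}
a=\sigma_x^2e^{-2R_1},\qquad u=e^{-2(R_2+R_3)},\\
b_2=\min(d_2/a,1),\qquad b_3=\min(d_3/a,1),\\
\Pi=(1-b_2)(1-b_3),\qquad \Delta=b_2b_3-u.
\end{gather*}

\begin{theorem}[Tian, Chen and Diggavi \cite{TCD}]
\label{thm:main}
A tuple $(R_{1\ldots4},d_{1\ldots4})$ is achievable if and only if
\begin{equation}
d_1\ge a,\qquad d_2\ge ae^{-2R_2},\qquad d_3\ge ae^{-2R_3},\label{eq:side}
\end{equation}
and
\begin{equation}
d_4\ge\frac{a\,u\,e^{-2R_4}}{1-r^2},\qquad\text{where } r=\max\big(\sqrt\Pi-\sqrt\Delta,\,0\big).\label{eq:central}
\end{equation}
\end{theorem}

Under (\ref{eq:side}) we have $b_i\ge e^{-2R_i}$, so $\Delta\ge0$ and $r<1$. Thus the bound (\ref{eq:central}) is well defined, and it is continuous on the set (\ref{eq:side}). Solving for the rates gives the second form. Let $R(D)=\frac12\log\frac1D$ and
\[
c=\frac{d_4e^{2R_4}}{a},\qquad c_-=b_2+b_3-1,\qquad c_+=\frac{1}{b_2^{-1}+b_3^{-1}-1}.
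\]

\textit{\textbf{Theorem}} 2$'$: A tuple with positive distortions is achievable if and only if $R_1\ge R(\min(d_1/\sigma_x^2,1))$, $R_2\ge R(b_2)$, $R_3\ge R(b_3)$, and
\[
R_2+R_3\ge\begin{cases}
R(c), & c\le c_-,\\
R(c)+R(1-r_*^2), & c_-<c<c_+,\\
0, & \text{otherwise},
\end{cases}
\]
where $r_*=\big(\sqrt\Pi-\sqrt{(b_2-c)(b_3-c)}\big)/(1-c)$.\footnote{The term $R(1-r_*^2)$ is called $L$ in \cite{TCD}. In the arXiv text its denominator is printed with two plus signs, both of which should be minus signs.}

To deduce this from Theorem \ref{thm:main}, write (\ref{eq:central}) as $F(u)\le c$, where $F(u)=u/(1-r^2)$. On $(0,b_2b_3]$ the function $F$ increases continuously and strictly from $0$ to $c_+$, and $F(u)=u$ for $u\le c_-$. This gives the first and last cases. If $c_-<c<c_+$, then $F(u)=c$ at a point with $0<r<\sqrt\Pi$ and
\[
c(1-r^2)=u=b_2b_3-(\sqrt\Pi-r)^2.
\]
This quadratic equation in $r$ has the roots $\big(\sqrt\Pi\pm\sqrt{(b_2-c)(b_3-c)}\big)/(1-c)$. The larger one exceeds $\sqrt\Pi$, so $r=r_*$.

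\subsection{Adding Gaussian noise}

\begin{lemma}
\label{lem:noise}
Let $W$ be a finite-valued function of $X$, and let $Z\sim\mathcal{N}(0,I_n)$ be independent of $X$. For every $\theta>0$,
\[
N(X+\sqrt\theta Z\,|\,W)\ge N(X|W)+\theta.
\]
\end{lemma}

\begin{IEEEproof}
Put $\nu=N(X|W)$ and $\eta=h(X|W)$. Adding independent noise cannot lower entropy, so the left side is nondecreasing in $\theta$. It is therefore enough to treat the dense set of values $\theta=\nu(m-k)/k$, with integers $0<k<m$.

Take $G_2,\dots,G_m\sim\mathcal{N}(0,\nu I_n)$, independent of each other and of $X$. Each has entropy $\eta$. Apply to $(X,G_2,\dots,G_m)$ an $m\times m$ orthogonal matrix whose first column has all entries $1/\sqrt m$. This gives vectors
\[
V_j=X/\sqrt m+Z_j,\qquad h(V_1,\dots,V_m|W)=m\eta,
\]
where the $Z_j$ are jointly Gaussian and independent of $X$, with $\mathrm{Cov}(Z_i,Z_j)=\nu(\delta_{ij}-1/m)I_n$. In particular the $V_j$ are exchangeable given $W$. As conditioning reduces entropy, the chain rule terms $h(V_j|V_1,\dots,V_{j-1},W)$ are then nonincreasing in $j$. Their average is $\eta$, so
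\[
h(V_1,\dots,V_k|W)\ge k\eta.
\]

Now apply to $(V_1,\dots,V_k)$ a $k\times k$ orthogonal matrix whose first row has all entries $1/\sqrt k$. The first output $S$ is $\sqrt{k/m}\,X$ plus independent white Gaussian noise of variance $\nu(1-k/m)$. Jointly with $W$, it is thus distributed as $\sqrt{k/m}\,(X+\sqrt\theta Z)$. Every other row sums to zero, so each other output is $\mathcal{N}(0,\nu I_n)$. By subadditivity,
\[
h(V_1,\dots,V_k|W)\le h(S|W)+(k-1)\eta.
\]
Hence $h(S|W)\ge\eta$, which says that $N(X+\sqrt\theta Z|W)\ge\nu m/k=\nu+\theta$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Converse:} By continuity it suffices to prove the bounds for an $(n,R_{1\ldots4},d_{1\ldots4})$ code. The bounds (\ref{eq:side}) follow at once from (\ref{eq:rate}) and (\ref{eq:maxent}). Define $\tau\in[0,1)$ by
\[
I(W_2;W_3|W_1)=-\tfrac n2\log(1-\tau^2).
\]
The chain rule gives $H(W_{123})\le n(R_1+R_2+R_3)-I(W_2;W_3|W_1)$, and $W_4$ adds at most $nR_4$. So (\ref{eq:rate}) and (\ref{eq:maxent}) yield
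\begin{equation}
N(X|W_1)\ge a,\qquad N(X|W_{123})\ge\frac{au}{1-\tau^2},\label{eq:powers}
\end{equation}
and $d_4\ge aue^{-2R_4}/(1-\tau^2)$. It remains to show that $\sqrt\Pi\le\tau+\sqrt\Delta$. We may assume $\Pi>0$, so that $d_2=ab_2$ and $d_3=ab_3$.

For $\epsilon>0$ let $Y=X+\sqrt{a\epsilon}\,Z$, with $Z$ as in Lemma \ref{lem:noise}. Expanding $I(W_2;W_3,Y|W_1)$ in both orders shows that
\[
I(W_2;W_3|W_1)\ge I(W_2;Y|W_1)-I(W_2;Y|W_{13}),
\]
or equivalently
\[
(1-\tau^2)\,N(Y|W_1)\,N(Y|W_{123})\le N(Y|W_{12})\,N(Y|W_{13}).
\]
Bound the left side by Lemma \ref{lem:noise} and (\ref{eq:powers}). Bound the right side by (\ref{eq:maxent}), using the decoders $\psi_2$ and $\psi_3$. After division by $a^2$, we find that the polynomial
\[
q(\epsilon)=(b_2+\epsilon)(b_3+\epsilon)-(1+\epsilon)\big(u+(1-\tau^2)\epsilon\big)
\]
is nonnegative for all $\epsilon>0$. It has the form $\tau^2\epsilon^2+\beta\epsilon+\Delta$, so
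\[
-\beta\le\inf_{\epsilon>0}\,(\tau^2\epsilon+\Delta/\epsilon)=2\tau\sqrt\Delta.
\]
Evaluating the polynomial at $-1$ finishes the converse:
\[
\Pi=q(-1)=\tau^2-\beta+\Delta\le(\tau+\sqrt\Delta)^2.
\]

\medskip
\noindent\textbf{Forward:} Assume (\ref{eq:side}) and (\ref{eq:central}). The matrix
\[
\Gamma=\begin{pmatrix}
1&\sqrt{1-b_2}&\sqrt{1-b_3}\\
\sqrt{1-b_2}&1&r\\
\sqrt{1-b_3}&r&1
\end{pmatrix}
\]
has determinant
\[
g=b_2b_3-(\sqrt\Pi-r)^2=b_2b_3-\min(\Pi,\Delta),
\]
so $u\le g\le b_2b_3$. Its leading minors $1,b_2,g$ are positive, so it is the Gram matrix of three linearly independent unit vectors $w,v_2,v_3\in\R^5$. Complete them by two orthonormal vectors $v_1,f$ orthogonal to all three. Put
\[
v_0=\sqrt{1-a}\,v_1+\sqrt a\,w,\qquad v_4=\sqrt{1-t}\,w'+\sqrt t\,f,
\]
where $t=e^{-2R_4}u/g\in(0,1]$, and $w'$ is the unit vector along the component of $w$ orthogonal to $v_2$ and $v_3$.

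We apply Theorem \ref{thm:ach}. The pairs $v_0,v_1$ and $w,v_1$ span the same plane, and a squared distance to a span is a ratio of Gram determinants. Therefore
\[
(s_1^2,s_2^2,s_3^2,s_4^2)=(a,\ b_2,\ g/b_2,\ t).
\]
These numbers are positive, so $v_0,\dots,v_4$ are linearly independent. Likewise $\dist(v_0;v_1,v_2,v_3)^2=ag/(1-r^2)$. The corresponding residual points along $w'$, and $v_4$ is orthogonal to $v_1,v_2,v_3$, so adjoining $v_4$ multiplies this squared distance by $t$. Hence
\[
(D_1,D_2,D_3,D_4)=\Big(a,\ ab_2,\ ab_3,\ \frac{aue^{-2R_4}}{1-r^2}\Big),
\]
and $D_i\le d_i$ for each $i$.

These distortions are thus achievable at the rates $(R_1,\rho_2,\rho_3,R(t))$ with $(\rho_2,\rho_3)=(R(b_2),R(g/b_2))$. Exchanging the roles of the indices 2 and 3 gives the same distortions with $(\rho_2,\rho_3)=(R(g/b_3),R(b_3))$. Time sharing then gives every pair with
\[
\rho_2\ge R(b_2),\qquad\rho_3\ge R(b_3),\qquad\rho_2+\rho_3=R(g).
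\]
Since $R_2\ge R(b_2)$, $R_3\ge R(b_3)$ and $R_2+R_3=R(u)\ge R(g)$, one of these pairs has $\rho_2\le R_2$ and $\rho_3\le R_3$. Finally,
\[
R(t)=R_4+(R_2-\rho_2)+(R_3-\rho_3).
\]
Transferring the last two amounts to descriptions 2 and 3 produces exactly the rates $(R_1,R_2,R_3,R_4)$. \hfill$\blacksquare$

\section{Conclusion}
\label{sec:conclusion}

We have derived the full Gaussian MSR region from the chain rule, the Gaussian maximum entropy bound and a one-codebook covering estimate on the sphere. The quantity $r$ in the formula has a meaning on both sides. It is the limiting inner product of the second and third codewords in the construction, and every code must spend at least $-\frac n2\log(1-r^2)$ nats on the redundancy $I(W_2;W_3|W_1)$. The degenerate case is simply $r=0$, where the two codewords are asymptotically orthogonal and the spare rate goes to the last refinement. Taking $R_1=0$ gives the region for multiple descriptions with central refinement, and taking $R_1=R_4=0$ gives a self-contained proof of Ozarow's theorem.

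\end{document}
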